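\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}\def\Z{{\bf Z}}\def\N{{\bf N}}\def\Q{{\bf Q}}\def\K{{\bf K}}
\def\Lm{\Lambda}\def\ga{\gamma}\def\sg{\sigma}\def\ep{\varepsilon}
\def\df{{\rm df}}\def\cK{{\cal K}}\def\cJ{{\cal J}}
\def\hb{\hfill$\square$\medskip}

\title{Anosov's conjecture in a $C^0$ neighborhood of Katok's metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We prove that every Finsler metric on $S^n$ which is $C^0$-close to a Katok metric with rationally independent parameters has at least $2[\frac{n+1}{2}]$ prime closed geodesics. Nothing is assumed about curvature, Morse indices, short geodesics or non-degeneracy. For bumpy metrics the same bound holds in a $C^0$ neighborhood of every Katok metric, and in particular within an explicit bi-Lipschitz factor of the round metric.}
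\end{abstract}

\section{Introduction and main results}

We study the number of closed geodesics on a Finsler sphere $(S^n,F)$, where $F$ is smooth and need not be reversible. A closed geodesic is {\it prime} if it is not an iterate $c^m$, $m\ge2$, of another one. Closed geodesics which differ by a shift of the parameter are identified. A metric is {\it bumpy} if all its closed geodesics are non-degenerate. A closed geodesic is {\it elliptic} if all eigenvalues of its linearized Poincar\'e map have modulus one.

Let $a=(a_1,\dots,a_{[(n+1)/2]})$ with $|a_i|<1$. Let $R_s$ rotate the $i$-th coordinate plane of $\R^{n+1}$ through the angle $a_is$, and let $V$ be the generator of this flow on the unit sphere. The {\it Katok metric} $F_a$ has the unit balls $\{v:|v-V|\le1\}$. For $a=0$ it is the round metric. If $1,a_1,a_2,\dots$ are rationally independent, then $F_a$ has exactly $2[\frac{n+1}{2}]$ prime closed geodesics \cite{Kat,Zil2}. The conjecture of Anosov \cite{Ano} says that no Finsler metric on $S^n$ has fewer. W. Wang \cite{Wan} proved it for bumpy metrics whose flag curvature $K$ and reversibility $\lambda$ satisfy $(\frac{\lambda}{\lambda+1})^2<K\le1$.

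We replace the curvature condition by one which involves no derivatives of the metric.

\medskip
{\bf Definition 1.1.} {\it $F$ is {\rm $\ep$-close} to $F'$ if $(1-\ep)F'\le F\le(1+\ep)F'$.}

\medskip
{\bf Theorem 1.2.} {\it Let $n\ge2$ and let $1,a_1,a_2,\dots$ be rationally independent. There is $\ep>0$ such that every Finsler metric which is $\ep$-close to $F_a$, bumpy or not, has at least $2[\frac{n+1}{2}]$ prime closed geodesics.}

\medskip
So almost every Katok metric is a local minimum of the number of closed geodesics in the $C^0$ topology. The next theorem covers the remaining parameters.

\medskip
{\bf Theorem 1.3.} {\it Let $n\ge3$ and $q\in\N$, suppose that $qa_i\in\Z$ for all $i$, and put $\ep=(10n)^{-2n-4}/q$. Every bumpy Finsler metric which is $\ep$-close to $F_a$ has at least $2[\frac{n+1}{2}]$ prime closed geodesics. If it has exactly this many, then at least two of them are elliptic.}

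\medskip
The case $a=0$, $q=1$ is a pinching theorem for the round metric. By Dirichlet's approximation theorem, the neighborhoods in Theorem 1.3 together contain every Katok metric in their interior.

Theorem 1.2 follows from a result about arbitrary manifolds. Write $i(c)$, $\nu(c)$ and $\hat i(c)$ for the index, nullity and mean index of $c$. A closed geodesic $c$ of a bumpy metric on an $n$-manifold is called {\it definite} if
$$\sup_m\,\big(i(c^m)-m\hat i(c)\big)=n-1,$$
which is the largest possible value. For example, an elliptic closed geodesic is definite if $2\pi$ and its $n-1$ rotation angles are rationally independent.

\medskip
{\bf Theorem 1.4.} {\it Let $F'$ be a bumpy Finsler metric on a closed manifold of dimension $n\ge2$ with $N$ distinct definite prime closed geodesics. There is $\ep>0$ such that every Finsler metric which is $\ep$-close to $F'$ has at least $N$ prime closed geodesics.}

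\medskip
{\bf Remark 1.5.} Bangert and Long \cite{BaL} proved Anosov's conjecture for $n=2$. For bumpy metrics, Duan, Long and Wang \cite{DLW} weakened the hypothesis of \cite{Wan} to the absence of closed geodesics of index $0$ when $n$ is even, and of index $0$ or $1$ when $n$ is odd; see also \cite{GGM}. Without bumpiness, Duan and Xie \cite{DuX} proved the conjecture for even $n$ under a stronger curvature pinching, and Dong and Duan \cite{DoD} give further bounds for pinched metrics. For general $n$, the bound known for all bumpy metrics is two \cite{DuL,Rad2}.

The sharp results just quoted for $n\ge3$ all need lower bounds for the indices. Kerman's $C^0$ results on closed Reeb orbits \cite{Ker} need an assumption excluding short orbits to obtain geometrically distinct ones. Neither kind of information is available here. A $C^0$-small conformal change can create arbitrarily short closed geodesics of index zero, and a priori all the minimax classes could be carried by iterates of a few such geodesics.

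We do not prove the conjecture for metrics far from Katok's, and near the round metric we need bumpiness.

\medskip
Our proofs have three ingredients. The first is a computation of the Chas--Sullivan and Goresky--Hingston products at iterates of one closed geodesic. It is modeled on the level products of \cite{GoH}, which in turn grew out of \cite{Hin}. The second is a perfectness property of the sublevel sets in characteristic $p$. The idea of following the Smith inequality along powers of $p$ until it becomes an equality comes from \cite{CGG}, and was used for Riemannian loop spaces in \cite{CDZ}. Here we also use the bound on the boundary depth in the preprint of Shelukhin and Zhang \cite{ShZ}. The third is index recurrence, as in the common index jump theorem \cite{LoZ,DLW}. Theorems 1.2 and 1.4 need only the first ingredient.

We write $[x]$ and $\{x\}$ for the integer and fractional parts of $x$. Homology has coefficients in a field $\K$.

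\section{Variational structures and index iteration}

Let $\Lm$ be the space of $H^1$ loops in a closed Finsler $n$-manifold. Put
$$\ell(\ga)=\Big(\int_0^1F(\dot\ga)^2\Big)^{1/2},\qquad \Lm^t=\{\ell\le t\},\qquad\Lm^{<t}=\{\ell<t\}.$$
The critical value of a closed geodesic $c$ is its length $L(c)$. By reparametrization, the sublevel sets of $\ell$, of the length and of the maximal speed are homotopy equivalent. Local arguments are understood to take place in the smooth finite dimensional spaces of geodesic polygons.

The critical module of an isolated critical orbit is
$$C_*(c)=H_*(\Lm^{<L(c)}\cup S^1\cdot c,\ \Lm^{<L(c)}).$$
It vanishes outside the degrees $i(c),\dots,i(c)+\nu(c)+1$ \cite{GrM}. We have $\hat i-(n-1)\le i\le i+\nu\le\hat i+(n-1)$ \cite{Lon}. Hence
\begin{equation}\label{supp}
C_e(c)\ne0\quad\Longrightarrow\quad e-n\le\hat i(c)\le e+n-1 .
\end{equation}
The {\it frequency} $\sg(c)=\hat i(c)/L(c)$ does not change under iteration.

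Suppose that the metric is bumpy. By Bott's formula (cf. \cite{Rad1,Lon}) there are $w\in\Z$ and irrational numbers $\theta_1,\dots,\theta_r$, $r\le n-1$, such that
\begin{equation}\label{iter}
i(c^m)=mw+\sum_{j=1}^r(2[m\theta_j]+1)=m\hat i(c)+\sum_{j=1}^r(1-2\{m\theta_j\}).
\end{equation}
If $r=n-1$, then $c$ is elliptic. We call
$$\df(c)=\hat i(c)+n-1-i(c)=n-1-r+2\sum_j\{\theta_j\}$$
the {\it defect} of $c$. So $c$ is definite exactly when $\inf_m\df(c^m)=0$. If $\df(c)<1$ and $m\,\df(c)<2$, then (\ref{iter}) gives
\begin{equation}\label{lin}
i(c^m)-(n-1)=m\big(i(c)-(n-1)\big),\qquad \df(c^m)=m\,\df(c).
\end{equation}

An iterate $c=x^l$ of a prime closed geodesic $x$ is {\it good} if $i(c)-i(x)$ is even. If $c$ is good, or if $\K=\Z_2$, then $C_*(c)$ has a basis $[c]_0,[c]_1$ in degrees $i(c),i(c)+1$. The operator $\Delta$ induced by the circle action satisfies $\Delta[c]_0=\pm l\,[c]_1$. If $c$ is not good and $\K$ has odd characteristic, then $C_*(c)=0$.

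Now let the manifold be $S^n$, $n\ge3$, and let $\K=\Z_p$ with $p$ an odd prime. Put $d=2(n-1)$. Let $\cJ$ be the set of all positive integers if $n$ is odd, and the set of odd positive integers if $n$ is even. We use the following known facts.

\medskip
{\bf Theorem 2.1.} (\cite{Zil1,Men,GoH}) {\it

(i) $H:=H^*(\Lm)=H(0)\oplus\bigoplus_{j\in\cJ}H(j)$. Here $H(0)=\K\cdot1$, and $H(j)$, the part of {\rm weight} $j$, has one generator in each of the degrees $j(n-1)$ and $j(n-1)+1$. Between these two degrees $\Delta$ is multiplication by $\pm j$.

(ii) For the round metric, $s\ge1$ and $2\pi s\le t<2\pi(s+1)$, the map $H\to H^*(\Lm^t)$ is onto. Its target consists of the weights $\le2s$ and the upper generator of weight $2s+1$.

(iii) The Goresky--Hingston product $\circledast$ on $H^*(\Lm,\Lm^0)$ has degree $n-1$, and multiplication by the generator of degree $n-1$ is injective.}

\medskip
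The Serre spectral sequence of $\Lm\to S^n$ shows that a self-map of $S^n$ of degree $\kappa$ acts on $H(j)$ by $\kappa^j$.

Let $t^+_m$ and $t^-_m$ be the critical levels of the generators in degrees $md+n$ and $md-(n-1)$. Critical levels are superadditive under $\circledast$ \cite{GoH,HiR}, so (iii) gives
\begin{equation}\label{super}
t^+_{M+m}\ge t^+_M+t^-_m .
\end{equation}

{\bf Theorem 2.2.} {\it Let $F$ be a Finsler metric on $S^n$, $n\ge3$.

(i) {\rm(\cite[Theorem 1.1]{HiR})} For each field there is $\sg_*>0$ such that $\deg X-\sg_*{\rm cr}(X)$ is bounded on the non-zero homogeneous classes $X\in H_*(\Lm)$. Here ${\rm cr}$ is the critical level.

(ii) {\rm(\cite[Theorem B]{ShZ})} Suppose that there are finitely many prime closed geodesics, all of non-zero mean index. Then there is $C$, independent of the field and of $t$, such that a class in $H_*(\Lm^t)$ which vanishes in $H_*(\Lm)$ already vanishes in $H_*(\Lm^{t+C})$.}

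\medskip
Part (ii) is stated in \cite{ShZ} for the filtered symplectic homology of the unit codisc bundle, which the Viterbo isomorphism identifies with the filtered homology of $\Lm$.

\medskip
{\bf Lemma 2.3.} {\it (i) If $1,a_1,a_2,\dots$ are rationally independent, then $F_a$ is bumpy and its $2[\frac{n+1}{2}]$ prime closed geodesics are definite.

(ii) Let $n\ge3$, let all $qa_i$ be integers and let $m\in q\N$. Then $F_a$ has no closed geodesic of length less than $\pi$, we have $t_m^\pm=2\pi m$, and $H_*(\Lm^t,\Lm^0)\to H_*(\Lm,\Lm^0)$ is injective for $2\pi m\le t<2\pi m+\pi$.}

\medskip
{\bf Proof.} The unit speed geodesics of $F_a$ are the curves $R_s\ga(s)$, where $\ga$ is a unit speed great circle \cite{Zil2}.

(i) The prime closed geodesics are the oriented great circles in the rotation planes. The two in the $i$-th plane have length $2\pi/\mu$ with $\mu=1\pm a_i$. In the rotating frame the index form on normal fields is $\int|y'|^2-|y|^2$, with boundary condition twisted by the rotation. Counting Fourier modes gives $i(c^m)=\sum_\theta(2[m\theta]+1)$. Here $\theta$ runs over the numbers $(1\pm a_j)/\mu$ with $j\ne i$, together with $1/\mu$ if $n$ is even. These $n-1$ numbers are irrational, so all iterates are non-degenerate.

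The numbers $1$, $1/\mu$ and $a_j/\mu$ $(j\ne i)$ are rationally independent. By Kronecker's theorem we can make $\{m/\mu\}$ small and positive, and all $ma_j/\mu$ much closer still to integers. Then every $\{m\theta\}$ is small, so $c$ is definite.

(ii) In time $s\le\pi$ a great circle moves by the distance $s$, whereas $R_s$ moves points by less than $s$. So no closed geodesic is shorter than $\pi$. The geodesic flow has period $2\pi q$, so no closed geodesic has length in $(2\pi m,2\pi m+\pi)$ either.

The formula $\Phi(\ga)(s)=R_{-2\pi ms}\ga(s)$ defines a homeomorphism of $\Lm$, and $|\Phi(\ga)'|=|\dot\ga-2\pi mV|$. Hence the maximal $F_a$-speed of $\ga$ is $\le2\pi m$, or $<2\pi m$, exactly when the maximal round speed of $\Phi(\ga)$ is. Each $H_e(\Lm)$ has dimension at most one, so both remaining assertions follow from the round case. \hb

\section{Loop products at iterated closed geodesics}

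The Chas--Sullivan product $\bullet$ has degree $-n$. It intersects two families of loops at their base points and concatenates the resulting pairs. It maps
$$H_*(\Lm^{t},\Lm^{<t'})\otimes H_*(\Lm^{s},\Lm^{<s'})\to H_*\big(\Lm^{t+s},\Lm^{<\max(t+s',\,t'+s)}\big).$$
It is natural under inclusions of such pairs, also when they are defined by different metrics \cite{GoH,HiR}. A product of classes in $C_*(c)$ and $C_*(c')$ can have a non-zero component only at closed geodesics obtained by concatenating shifts of $c$ and $c'$. Indeed, the gradient flow pushes every other concatenation below the level $L(c)+L(c')$.

Put $e(c)=i(c)+\nu(c)+1$. This is the largest dimension of a subspace on which the Hessian at $c$ is non-positive.

\medskip
{\bf Lemma 3.1.} {\it Let $\K=\Z_2$, and let all iterates of $x$ be isolated. Let $\omega\in C_*(x^l)$ and $\omega'\in C_*(x^{l'})$ be non-zero classes of degrees $e(x^l)$ and $e(x^{l'})$. If $e(x^{l+l'})\le e(x^l)+e(x^{l'})-n$, then $\omega\bullet\omega'$ has a non-zero component in $C_*(x^{l+l'})$.}

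\medskip
{\bf Proof.} By the splitting lemma \cite{GrM}, a non-zero class in the top degree $e(x^l)$ is the fundamental class of a disc bundle $P$ over $S^1\cdot x^l$ on which $\ell<L(x^l)$ away from this orbit. Let $P'$ represent $\omega'$ in the same way. Concatenate with time weights proportional to $l$ and $l'$. Then every concatenation has $\ell\le L(x^{l+l'})$.

Let $E$ be the space of pairs $(v,v')$ tangent to $P\times P'$ at $(x^l,x^{l'})$ with $v(0)=v'(0)$. The energy of a concatenation is a positive linear combination of the two energies. So concatenation embeds $E$ as a non-positive subspace for the Hessian at $x^{l+l'}$. Therefore
$$e(x^l)+e(x^{l'})-n\le\dim E\le e(x^{l+l'}),$$
and by hypothesis both inequalities are equalities. It follows that the base point maps of $P$ and $P'$ are transverse at $(x^l,x^{l'})$, and that $E$ is complementary to the positive space of the Hessian at $x^{l+l'}$.

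Let $W$ be a small disc through $x^{l+l'}$ tangent to that positive space. We have $\ell>L(x^{l+l'})$ on $W$ except at its center. So the intersection number with $W$ is well defined on the homology at this level, and it vanishes on the critical modules of other orbits. The concatenations meet $W$ only for the pair $(x^l,x^{l'})$, and the intersection there is transverse. Hence the intersection number of $\omega\bullet\omega'$ with $W$ is $1$. \hb

The product $\circledast$ maps $H^*(\Lm,\Lm^{<t})\otimes H^*(\Lm,\Lm^{<s})$ to $H^*(\Lm,\Lm^{<t+s})$, compatibly with the product on $H^*(\Lm,\Lm^0)$. It is evaluated on a family $P$ of loops as follows \cite{GoH,HiW}. Form the set
$$Z=\{(\ga,\tau)\in P\times(0,1):\ga(\tau)=\ga(0)\}.$$
Cut $\ga$ at $\tau$ into two loops $\ga_1,\ga_2$, and evaluate the cross product of the two classes on the resulting family in $\Lm\times\Lm$. By the Cauchy--Schwarz inequality,
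\begin{equation}\label{cut}
\ell(\ga_1)+\ell(\ga_2)\le\ell(\ga).
\end{equation}

{\bf Lemma 3.2.} {\it Let $x$ be a prime closed geodesic of length $L$ on a bumpy sphere. Let $k=k_1+k_2$, and suppose that $x^{k_1},x^{k_2},x^k$ are good and
$$i(x^k)=i(x^{k_1})+i(x^{k_2})+n-1.$$
Then, for $\beta\in H^{i(x^{k_1})}(\Lm,\Lm^{<k_1L})$ and $\beta'\in H^{i(x^{k_2})+1}(\Lm,\Lm^{<k_2L})$,}
$$\langle\beta\circledast\beta',[x^k]_1\rangle=\pm\langle\beta,[x^{k_1}]_0\rangle\,\langle\beta',[x^{k_2}]_1\rangle .$$

{\bf Proof.} Represent $[x^k]_1$ by a negative disc bundle $P$ over $S^1\cdot x^k$ consisting of smooth loops. Only the part of $Z$ near the set where $\ell(\ga_1)\ge k_1L$ and $\ell(\ga_2)\ge k_2L$ contributes. By (\ref{cut}), this set is the circle $Z_0=S^1\cdot x^k\times\{k_1/k\}$.

At a point of $Z_0$, let $E$ be the space of pairs $(v,\dot\tau)$ satisfying the linearization of $\ga(\tau)=\ga(0)$. Then
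$$\dim E\ge\dim P+1-n=i(x^{k_1})+i(x^{k_2})+1.$$
Cutting takes $(v,\dot\tau)$ to a pair $(w_1,w_2)$ of closed variation fields. Take the second variation of (\ref{cut}). The boundary terms of the two pieces cancel, because the geodesic has the same position and velocity at both cut points. We obtain $\ell''(w_1)+\ell''(w_2)\le\ell''(v)$.

The right side is negative unless $v$ is tangent to the orbit, and in that case $\dot\tau=0$. So $E/TZ_0$ embeds as a negative subspace for a form of index $i(x^{k_1})+i(x^{k_2})$. The lower bound for $\dim E$ is therefore attained.

Consequently $Z$ is cut out transversally near $Z_0$, and it is a disc bundle over $Z_0$. Cutting maps $Z_0$ to the diagonal circle of the torus $S^1\cdot x^{k_1}\times S^1\cdot x^{k_2}$, and maps the fibers to discs tangent to maximal negative subspaces. By the Thom isomorphism, the class of this family is $\pm[x^{k_1}]_1\times[x^{k_2}]_0\pm[x^{k_1}]_0\times[x^{k_2}]_1$. For degree reasons, only the second term pairs with $\beta\times\beta'$. \hb

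\section{A perfectness property of bumpy spheres}

In this section $n\ge3$. We make no assumption of closeness, and suppose only the following.

\medskip
{\bf (F) The metric $F$ on $S^n$ is bumpy and has finitely many prime closed geodesics.}

\medskip
All mean indices are then positive. Otherwise all iterates of some closed geodesic would be local minima, and \cite[Theorem 3]{BaK} would give infinitely many closed geodesics (cf. \cite{DLW}). So Theorem 2.2 applies.

Take $\K=\Z_p$. There are only finitely many frequencies. By Theorem 2.2(i) and (\ref{supp}), $\sg_*$ is one of them, and
\begin{equation}\label{res}
\text{every carrier of a class $X$ of large degree has frequency $\sg_*$, so } |\deg X-\sg_*{\rm cr}(X)|\le n.
\end{equation}
Here a {\it carrier} of $X$ is a closed geodesic $c$ with $L(c)={\rm cr}(X)$ and $C_{\deg X}(c)\ne0$. We restrict $p$ to an infinite set of primes $\ge7$ which all give the same $\sg_*$, and we put $\alpha=(n-1)/\sg_*$.

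Write $H_{\le m}$ for the sum of the weights $\le m$. By (\ref{res}), if $t$ is large and $m=[t/\alpha]$, then
\begin{equation}\label{edge}
H\to H^*(\Lm^t)\text{ is injective on $H_{\le m-2}$ and vanishes on the weights $\ge m+3$.}
\end{equation}

The $S^1$-equivariant cochains of $\Lm$ form a differential graded module over $\K[u]=H^*(BS^1)$. Its reduction modulo $u$ computes $H$, so it has a minimal free model $H\otimes\K[u]$. The differential of this model is divisible by $u$, and its linear term is dual to $\Delta$. For degree reasons $Y_m=H_{\le m}\otimes\K[u]$ is a subcomplex.

Call $t$ {\it generic} if it is neither a critical value nor a multiple of $\alpha$. If $t$ is generic, so is $t/p$. For generic $t$ and $m=[t/\alpha]$, define
$$\cK_t={\rm Cone}\big(Y_m\to C^*_{S^1}(\Lm^t)\big),\qquad Q(t)=\dim H(\cK_t/u),$$
where the reduction modulo $u$ is derived. So $Q(t)$ is the sum of the dimensions of the kernel and the cokernel of $H_{\le m}\to H^*(\Lm^t)$.

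By Theorem 2.2(ii), the classes of $H_*(\Lm^t)$ which vanish in $H_*(\Lm)$ come from the critical modules between the levels $t$ and $t+C$. Together with (\ref{edge}) and (\ref{supp}), this has two consequences for large $t$:
\begin{equation}\label{bdd}
\begin{array}{l}
\text{$Q(t)$ is bounded, and $H(\cK_t/u)$ lives in degrees within $C'$ of the numbers $\sg t$,}\\
\text{where $\sg$ runs over the frequencies and $C'$ does not depend on $p$.}
\end{array}
\end{equation}

{\bf Lemma 4.1.} {\it For large generic $t$, the rank of $H(\cK_t)$ over $\K[u]$ is $Q(t/p)$.}

\medskip
{\bf Proof.} Put $m=[t/\alpha]$ and $m'=[m/p]=[t/(p\alpha)]$. The fixed set of $\Z_p\subset S^1$ in $\Lm^t$ is a copy of $\Lm^{t/p}$. By the localization theorem, setting $u=1$ turns $H^*_{S^1}(\Lm^t)$ into $H^*(\Lm^{t/p})$; see \cite[\S2]{CDZ} for details. Let $V_m$ be $H(Y_m)$ with $u=1$. Restriction to fixed sets gives maps
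$$V_m\to H\to H^*(\Lm^{t/p}).$$
The rank of $H(\cK_t)$ is the sum of the dimensions of the kernel and the cokernel of this composite. It suffices to show that $\dim V_m=\dim H_{\le m'}$, and that the composite has the same rank as $H_{\le m'}\to H^*(\Lm^{t/p})$.

Take a self-map of $S^n$ whose degree $\kappa$ is a primitive root modulo $p$. It acts on the minimal model, preserves each $Y_m$, and commutes with $V_m\to H$. Denote generalized eigenspaces by a superscript $\chi$. Filter $Y_m$ by weight. By Theorem 2.1(i), only the weights $pj$ survive when $u=1$, and on these the eigenvalue is $\kappa^{pj}=\kappa^j$. So $V_m^\chi$ depends only on the set of $j\le m'$ with $\kappa^j=\chi$, and
\begin{equation}\label{dim}
\dim V_m^\chi\le\dim H^\chi_{\le m'} .
\end{equation}

{\bf Claim.} {\it The map $V_m^\chi\to H^\chi$, followed by the projection to $H^\chi_{\le m'}$, is an isomorphism.}

\smallskip
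Let $\Lm_{\rm rd}^t$ denote the sublevel sets of the round metric. By Theorem 2.1(ii), the cone of $Y_{2ps}\to C^*_{S^1}(\Lm_{\rm rd}^{2\pi ps+1})$ has one-dimensional cohomology modulo $u$, and hence has rank one. So the kernel and cokernel of $V_{2ps}\to H^*(\Lm_{\rm rd}^{2\pi s+1/p})$ have total dimension one. The target has dimension $\dim H_{\le2s}+1$. By (\ref{dim}) the map is injective, and (\ref{dim}) is an equality for $m=2ps$.

Now let $j$ be the largest integer $\le m'$ with $\kappa^j=\chi$, and choose $2s\in\{j,j+1\}$. The next such integer is $j+p-1>2s+1$. So $V_m^\chi=V_{2ps}^\chi$, and the $\chi$-part of the target above is $H^\chi_{\le m'}$. This proves the Claim.

\smallskip
The kernel of $H\to H^*(\Lm^{t/p})$ is graded, hence invariant under our self-map. So we may compare ranks for each $\chi$ separately. At most one of the weights $m'-1,\dots,m'+2$ has eigenvalue $\chi$.

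If no such weight is $\le m'$, then by (\ref{edge}) and the Claim both $H^\chi_{\le m'}$ and $V_m^\chi$ inject into $H^*(\Lm^{t/p})$. Otherwise all weights $>m'$ in $H^\chi$ restrict to zero, and the two maps differ by the isomorphism of the Claim. In both cases the ranks agree. \hb

{\bf Proposition 4.2.} {\it There are arbitrarily long intervals, arbitrarily far out, on which $H(\cK_t)$ is a free $\K[u]$-module for every generic $t$.}

\medskip
{\bf Proof.} The graded module $H(\cK_t)$ is finitely generated. The number $Q(t)$ is its rank plus twice the number of its cyclic torsion summands. By Lemma 4.1, $Q(t)\ge Q(t/p)$ for large $t$, with equality exactly when $H(\cK_t)$ is free.

By (\ref{bdd}), $Q$ attains its maximum over large $t$ on some interval $I$ of generic values. For $k\ge1$ and generic $t\in p^kI$ we have $Q(t)\ge Q(t/p)\ge\dots\ge Q(t/p^k)=\max Q$. So all these inequalities are equalities. \hb

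Let $T$ be large and let $\delta>0$ be small compared with $\alpha$ and all $L(c)$ and $1/\sg(c)$. Take $p$ so large that $p\alpha$ and all $pL(c)$ exceed $T+1$. We call $A$ a {\it recurrence time} if the following conditions hold.

\begin{itemize}
\item[(R1)] There are $m_0\in2p\N$ and, for each prime closed geodesic $c$, a number $K_c\in2p\N$, such that $|m_0\alpha-A|<\delta$ and $|K_cL(c)-A|<\delta$.
\item[(R2)] There are even integers $D_\sg$, with $D_{\sg_*}=m_0(n-1)$, such that every prime closed geodesic $c$ of frequency $\sg$ satisfies $|K_c\hat i(c)-D_\sg|<\frac12$ and
$$i(c^{K_c\pm l})=D_\sg\pm i(c^l)\qquad\text{for }0<lL(c)\le T+1 .$$
\item[(R3)] $H(\cK_t)$ is free for all generic $t\in[A-T,A+T]$.
\end{itemize}

By (\ref{iter}), conditions (R1) and (R2) hold as soon as the finitely many numbers $A/(2p\alpha)$, $A/(2pL(c))$ and $A\theta_j(c)/L(c)$ are close enough to integers. The set of such $A$ has bounded gaps. So Proposition 4.2 gives arbitrarily large recurrence times.

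The exponents $K_c\pm l$ in (R2) are prime to $p$. Since $K_c$ is even, $c^{K_c\pm l}$ is good exactly when $c^l$ is good.

\medskip
{\bf Lemma 4.3.} {\it Let $A$ be a recurrence time, let $c$ be prime, and let $c^l$ be good with $lL(c)\le T-1$. Put $z=c^{K_c\pm l}$. Then $[z]_1$ lifts to $H_*(\Lm^{L(z)})$, and $[z]_0$ is non-zero in $H_*(\Lm,\Lm^{<L(z)})$.}

\medskip
{\bf Proof.} If $H(\cK_t)$ is free, then the Bockstein operator of $u$ vanishes on $H(\cK_t/u)$. This operator is compatible with the dual of $\Delta$ on $H^*(\Lm^t)$. So the image of the latter lies in the image of $H_{\le m}$. Dually,
\begin{equation}\label{star}
\Delta=0\quad\text{on}\quad\ker\big(H_*(\Lm^t)\to H_*(\Lm)\big).
\end{equation}
Take generic $t_-<L(z)<t_+$ close to $L(z)$. The class $[z]_1$ is a non-zero multiple of $\Delta[z]_0$. The boundary $\partial[z]_0\in H_*(\Lm^{t_-})$ vanishes in $H_*(\Lm)$, so (\ref{star}) gives $\partial[z]_1=0$. This is the first assertion.

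Suppose that $[z]_0$ vanishes in $H_*(\Lm,\Lm^{t_-})$. Then it is the image of a class $\xi\in H_*(\Lm^{t_+})$ which vanishes in $H_*(\Lm)$. By (\ref{star}), $\Delta\xi=0$. Hence $[z]_1=0$, which is false. \hb

Let $M_j$ be the Morse type number, that is, the number of good iterates of index $j$. Put $v_j=1$ if $j\in(n-1)\cJ$ and $v_j=0$ otherwise, and put $N_j=M_j-v_j$. Let $M_j^\sg$ count only the iterates of frequency $\sg$. Put $N_j^\sg=M^\sg_j-v_j$ for $\sg=\sg_*$, and $N_j^\sg=M_j^\sg$ for the other frequencies.

\medskip
{\bf Proposition 4.4.} {\it $N^\sg_{j+1}\ge N^\sg_{j-1}$ for all $j$ and $\sg$. In particular, $N^\sg_j$ is eventually constant in each parity class, and $N_j$ increases to limits $r_{\rm ev}$ and $r_{\rm od}$ along even and odd $j$.}

\medskip
{\bf Proof.} Write $h$ for the Hilbert series in the variable $z$. Let $t_-<t_+$ be generic values in $(A+\delta,A+T)$, on the two sides of a single non-generic value, and put $m_\pm=[t_\pm/\alpha]$. Put
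$$R=C^*_{S^1}(\Lm^{t_+},\Lm^{t_-}),\qquad S=Y_{m_+}/Y_{m_-},\qquad \cK'={\rm Cone}\big(Y_{m_-}\to C^*_{S^1}(\Lm^{t_+})\big).$$
All exponents and weights involved are prime to $p$. So $H(R)$ has one generator in degree $i(c)$ for each good iterate $c$ at this level. Likewise $H(S)$ has one generator, in degree $m_+(n-1)$, if $m_-<m_+\in\cJ$, and is zero otherwise.

There are exact triangles $R\to\cK'\to\cK_{t_-}$ and $S\to\cK'\to\cK_{t_+}$. The modules $H(\cK_{t_\pm})$ are free, so $H(R)$ and $H(S)$ both map onto the torsion of $H(\cK')$. Comparing the two long exact sequences gives
$$h(H\cK_{t_-})-h(H\cK_{t_+})=z^{-1}\big(h(HR)-h(HS)\big).$$
Put $P_t=(1-z^2)h(H\cK_t)$. By freeness this is the Poincar\'e polynomial of $H(\cK_t/u)$, so its coefficients are non-negative. Sum the last identity from a generic $t_0$ just above $A+\delta$ to a generic $t_1$ just below $A+T$:
$$P_{t_0}-P_{t_1}=(z^{-1}-z)\Big(\sum_{c\ {\rm good},\ t_0<L(c)<t_1}z^{i(c)}-\sum_{k\in\cJ,\ t_0<k\alpha<t_1}z^{k(n-1)}\Big).$$

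Given $j$, choose $T$ large, then $p$, and then $A$ large. Consider the coefficient of $z^{D_\sg+j}$. By (\ref{bdd}) it is zero in $P_{t_1}$. On the right side the other frequencies do not contribute, and by (R2) the coefficient is $N^\sg_{j+1}-N^\sg_{j-1}$. So this number is a coefficient of $P_{t_0}$ and is non-negative. Finally, the $M_j$ are bounded because all mean indices are positive. \hb

The next result extends the counting arguments of \cite{Wan,DLW} to metrics with closed geodesics of low index.

\medskip
{\bf Proposition 4.5.} {\it Let $T$ and the recurrence time $A$ be large. Suppose that for some prime closed geodesic $y$ the iterate $y^{K_y}$ is good and has index $D_{\sg(y)}+n-1$. Then there are at least $2[\frac{n+1}{2}]$ prime closed geodesics, and two of them are elliptic.}

\medskip
{\bf Proof.} For $|j|\le n-1$, let $E_j$ be the number of prime closed geodesics $c$ such that $c^{K_c}$ is good and has index $D_{\sg(c)}+j$. By (R2), $\sum_\sg M^\sg_{D_\sg+j}=E_j+M_j+M_{-j}$. Also $v_{D_{\sg_*}+j}=v_j+v_{-j}+\epsilon_j$, where $\epsilon_j=1$ if $j=0$ and $n$ is odd, and $\epsilon_j=0$ otherwise. So Proposition 4.4 gives
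\begin{equation}\label{count}
E_j=r_j-N_j-N_{-j}+\epsilon_j ,
\end{equation}
where $r_j$ is $r_{\rm ev}$ or $r_{\rm od}$ according to the parity of $j$. In particular $E_j=E_{-j}$.

By hypothesis $r_{n-1}-N_{n-1}=E_{n-1}\ge1$. By monotonicity, $E_j\ge1$ whenever $0<|j|\le n-1$ and $j\equiv n-1\pmod2$. The geodesics counted by $E_{\pm(n-1)}$ are elliptic by (\ref{iter}).

\smallskip
{\bf Case 1.} {\it $n$ is even.} We have found $n$ prime closed geodesics.

\smallskip
{\bf Case 2.} {\it $n$ is odd.} We have found $n-1$ prime closed geodesics of even index, and we need two more. Since $r_{\rm ev}\ge N_{n-1}+1\ge M_0+1$, formula (\ref{count}) gives $E_0\ge2-M_0$. So we may assume $M_0\ge1$.

The rational homology of $(\Lm/S^1,\Lm^0)$ vanishes in degrees $0$ and $1$ \cite{Rad1}. The Morse inequalities therefore give $M_0\le M_1\le r_{\rm od}$. Hence some prime closed geodesic $c$ has odd index. If there is a second one, we are done. Otherwise it suffices to prove $r_{\rm od}=1$: then $M_0=1$ and $E_0\ge1$, and $c$ is the remaining geodesic.

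So suppose that every large odd integer is the index of exactly $r_{\rm od}$ good iterates of $c$. Then $\hat i=\hat i(c)$ is rational. Choose an even $b$ with $b\hat i\in2\Z$. Let $G$ be the closure of the subgroup of $\Z/b\times(\R/\Z)^r$ generated by $(1,\theta_1,\dots,\theta_r)$. For $g=(l,x_1,\dots,x_r)\in G$ with $0\le l<b$, and for $k\in\Z$, put
$$\iota_k(g)=(l+k)\hat i+\sum_j\big(1-2\{x_j+k\theta_j\}\big).$$
This function is integer valued and locally constant off its {\it walls} $\{x_j+k\theta_j=0\}$. Let $g$ lie on no wall, and approximate it by large multiples of the generator. We see that the numbers $\iota_k(g)$, for those $k$ such that $l+k$ has the parity of a good exponent, take each odd value exactly $r_{\rm od}$ times.

Each $x_j$ is a non-trivial character of the identity component of $G$. If a wall of $\iota_0$ and a wall of $\iota_k$ had a common component, then $ex_j=e'x_{j'}$ on $G$ for some non-zero integers $e,e'$. This would give $e'k\theta_{j'}\in\Z$, so $k=0$. Thus no $\iota_k$ with $k\ne0$ jumps at a generic point of a wall of $\iota_0$. If $l$ has the parity of a good exponent, the constant multiplicities show that $\iota_0$ cannot jump there either.

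So $\iota_0$ is constant off its walls on each such component of $G$. Its mean value there is $l\hat i$. Therefore $i(c^m)=m\hat i$ for all good $c^m$, and $r_{\rm od}=1$. \hb

\section{Proof of the main theorems}

We use the following remark several times. If $k$ real numbers $e$ are given, then among $j=1,13n,\dots,(13n)^k$ there is one with
\begin{equation}\label{avoid}
je\notin[\tfrac14,3n]\quad\text{for all the given }e .
\end{equation}
Indeed, each $e$ excludes at most one of these values of $j$.

\medskip
{\bf Proof of Theorem 1.4.} Take $\K=\Z_2$ and $J=(13n)^{N^3}$. Let $\ga_1,\dots,\ga_N$ be iterates of the $N$ definite geodesics, each with defect less than $1/J$. Put $t_k=L(\ga_k)$ and $D_k=i(\ga_k)-(n-1)$. By (\ref{lin}),
$$i(\ga_k^j)=jD_k+n-1\qquad\text{for }j\le J.$$
Let ${\cal P}$ consist of the pairs $(t_k,D_k)$ and the pairs $(t_k+t_{k'},D_k+D_{k'})$ with $k\ne k'$. Choose $\rho>0$ so that, for $(t,D)\in{\cal P}$ and $j\le J$, the metric $F'$ has no critical value in $[jt-\rho,jt+\rho]$ other than possibly $jt$. We mark objects belonging to $F'$ with a prime.

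Let $\delta\ll\rho$, and take $\ep$ so small that $|\ell-\ell'|<\delta$ on all sublevel sets used below. Suppose that $F$ is $\ep$-close to $F'$ and has fewer than $N$ prime closed geodesics. Then all its closed geodesics are isolated. Choose $j\le J$ so that (\ref{avoid}) holds for all the numbers $e=\sg(c)t-D$, where $c$ is a prime closed geodesic of $F$ and $(t,D)\in{\cal P}$.

For small $\delta$, depending only on the data of $F'$, this choice has the following consequence. If $c$ is a closed geodesic of $F$ and $(t,D)\in{\cal P}$, then
\begin{equation}\label{gap}
|L(c)-jt|\le4\delta\ \text{ and }\ \hat i(c)\le jD+2n\quad\Longrightarrow\quad\hat i(c)<jD+\tfrac13 .
\end{equation}
Indeed, the two hypotheses bound $\sg(c)$ in terms of ${\cal P}$, so $\hat i(c)-jD$ differs from $je$ by $O(\delta)$.

\smallskip
{\bf Step 1.} {\it Each $\ga_k$ determines a closed geodesic of $F$ with a class in the top degree of its critical module.}

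Put $s_k=jt_k$. Let $h_k$ be the class $[\ga_k^j]_1$ in $H_{jD_k+n}(\Lm'^{<s_k+\delta},\Lm'^{<s_k-\rho})$. Let $\tau_k$ be the least $\tau$ such that the image of $h_k$ in $H_*(\Lm^{<s_k+2\delta},\Lm^{<s_k-\rho+\delta})$ comes from $H_*(\Lm^\tau,\Lm^{<s_k-\rho+\delta})$. Let $g_k$ be a preimage at the level $\tau_k$.

Mapping back to the sublevel sets of $F'$ shows that $|\tau_k-s_k|\le2\delta$. By minimality, $g_k$ has a non-zero component in the critical module of some closed geodesic $z_k$ of length $\tau_k$. By (\ref{supp}) and (\ref{gap}), $\hat i(z_k)<jD_k+\frac13$. Hence $e(z_k)\le jD_k+n$, and this component lies in the top degree $e(z_k)=jD_k+n$.

\smallskip
{\bf Step 2.} {\it The $z_k$ are iterates of distinct prime closed geodesics.}

Suppose that $z_k=x^l$ and $z_{k'}=x^{l'}$ with $k\ne k'$. Put $s=s_k+s_{k'}$, $\tau=\tau_k+\tau_{k'}$ and $D=D_k+D_{k'}$. Then $\hat i(x^{l+l'})<jD+\frac23$, so $e(x^{l+l'})\le jD+n$. By Lemma 3.1, $g_k\bullet g_{k'}$ has a non-zero image in $H_{jD+n}(\Lm^\tau,\Lm^{<\tau})$. Here we use that only the components at $x^l$ and $x^{l'}$ contribute at $x^{l+l'}$.

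On the other hand, no concatenation of shifts of $\ga_k^j$ and $\ga_{k'}^j$ is a closed geodesic of $F'$. So the product $h_k\bullet h_{k'}$ can be pushed below the level $s$, and it vanishes by the choice of $\rho$. By naturality, $g_k\bullet g_{k'}$ vanishes in $H_*(\Lm^{<s+4\delta},\Lm^{<\tau})$.

It follows that $H_{jD+n+1}(\Lm^{<s+4\delta},\Lm^\tau)\ne0$. By (\ref{supp}), some closed geodesic $c$ with $|L(c)-s|\le4\delta$ has $jD+1\le\hat i(c)\le jD+2n$. This contradicts (\ref{gap}).

\smallskip
Thus $F$ has at least $N$ prime closed geodesics, contrary to our assumption. \hb

{\bf Proof of Theorem 1.2.} Combine Theorem 1.4 with Lemma 2.3(i). \hb

For Theorem 1.3 we return to the setting of Section 4. The next lemma transfers information between small levels and levels near a recurrence time.

\medskip
{\bf Lemma 5.1.} {\it Assume (F), and let $A$ be a recurrence time. Let $x$ be prime and let $c=x^l$ be good, with $i(c)\equiv n-1\pmod2$, $\df(c)<1$ and $L(c)\le T-1$.

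(i) The class $[c^2]_1$ lifts to $H_*(\Lm^{2L(c)},\Lm^0)$.

(ii) If $[c^2]_1$ is non-zero in $H_*(\Lm,\Lm^{<2L(c)})$, then $x^{K_x+l}$ carries a non-zero class of $H_*(\Lm)$ of degree $D_{\sg(x)}+i(c)+1$.}

\medskip
{\bf Proof.} Put $K=K_x$ and $L=L(x)$. By (\ref{lin}), $i(c^2)=2i(c)-(n-1)$, so $c^2$ is good. By (R2),
$$i(x^{K+l})=i(x^{K-l})+i(x^{2l})+n-1 .$$
Lemma 4.3 gives a lift $\xi\in H_*(\Lm^{(K+l)L})$ of $[x^{K+l}]_1$. It also gives $\beta\in H^*(\Lm,\Lm^{<(K-l)L})$ with $\langle\beta,[x^{K-l}]_0\rangle=1$. By Lemma 3.2,
$$\langle\beta\circledast\beta',\xi\rangle=\pm\langle\beta',[c^2]_1\rangle\qquad\text{for all }\beta'\in H^{i(c^2)+1}(\Lm,\Lm^{<2L(c)}).$$
The left side depends only on the image of $\beta'$ in $H^*(\Lm,\Lm^0)$. So $[c^2]_1$ is annihilated by the coboundary of every class in $H^*(\Lm^{<2L(c)},\Lm^0)$. This is (i).

Under the hypothesis of (ii), some $\beta'$ makes the right side non-zero. Then $\xi$ is non-zero in $H_*(\Lm,\Lm^{<(K+l)L})$, which is the conclusion of (ii). \hb

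{\bf Proof of Theorem 1.3.} We may assume that $F$ has at most $n+1$ prime closed geodesics, so that (F) holds. We shall verify the hypothesis of Proposition 4.5.

Choose $j\le J=(13n)^{n+1}$ so that (\ref{avoid}) holds for the numbers $e=q(2\pi\sg(c)-d)$, and put $m=jq$. Note that $m\ep\le J(10n)^{-2n-4}$. As in (\ref{gap}), for $k=1,2$ and every closed geodesic $c$,
\begin{equation}\label{gap2}
|L(c)-2\pi km|\le16\pi m\ep\ \text{ and }\ \hat i(c)\le kmd+2n\quad\Longrightarrow\quad\hat i(c)<kmd+\tfrac23 .
\end{equation}
Indeed, such a $c$ has $\sg(c)\le2n$, so $\hat i(c)-kmd$ differs from $kje$ by less than $1/10$.

Fix $T\ge4\pi m$ large, $\delta$ small and $p$ large, and let $A$ be a large recurrence time. By Lemma 2.3(ii), the critical levels of $F$ satisfy $|t_m^\pm-2\pi m|\le2\pi m\ep$. Put $\tau_*=13J(10n)^{-2n-4}$. For small $\delta$ we have
\begin{equation}\label{tau}
t_m^+-t_m^-+2\delta\le\tau_*,\qquad (5n)^{n+1}\tau_*\le13(10n)^{-2}.
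\end{equation}

{\bf Step 1.} {\it We have $\sg_*\le2n$ and $t^+_M\le A+\delta+t^+_m-t^-_m$, where $M=m_0/2$.}

Let $c=x^l$ carry the generator of degree $md+n$. Then $c$ is good and $i(c)\ge md+n-1$. By (\ref{supp}) and (\ref{gap2}), $\hat i(c)<md+\frac23$. Hence $i(c)=md+n-1$ and $\df(c)<1$.

Put $t=2L(c)$. By Lemma 5.1(i), the class $[c^2]_1$, of degree $2md+n$, lifts to $H_*(\Lm^t,\Lm^0)$. Suppose that it vanishes in $H_*(\Lm,\Lm^{<t})$. Then we can choose a lift which vanishes in $H_*(\Lm,\Lm^0)$. Apply Lemma 2.3(ii) to the sublevel set of $F_a$ at the level $t/(1-\ep)$. It shows that this lift already vanishes at the $F$-level $t'=t(1+\ep)/(1-\ep)$.

So $H_{2md+n+1}(\Lm^{t'},\Lm^t)\ne0$. By (\ref{supp}), some closed geodesic with length in $(t,t']$ has mean index in $[2md+1,2md+2n]$. This contradicts (\ref{gap2}).

Hence Lemma 5.1(ii) applies, and $x^{K_x+l}$ carries a class of degree $D_{\sg(x)}+md+n$. By (\ref{res}), $\sg_*=\sg(x)\le2n$. So $D_{\sg(x)}=Md$, and
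$$t^+_{M+m}=(K_x+l)L(x)\le A+\delta+t^+_m.$$
Now apply (\ref{super}).

\smallskip
{\bf Step 2.} {\it No good closed geodesic $c$ has $\sg(c)=\sg_*$, $L(c)\le\tau_*$ and $i(c)\ge n-1$.}

Suppose that $c$ is such a geodesic. Since $\hat i(c)\le2n\tau_*<1$, we have $i(c)=n-1$ and $\df(c)=\hat i(c)$. Let $w$ be one of the $n+2$ numbers $1,5n,\dots,(5n)^{n+1}$. By (\ref{lin}) and (\ref{tau}), $c^w$ is good, has index $n-1$ and has defect less than $1$.

Put $\tau=2wL(c)$. By Lemma 5.1(i), the class $[c^{2w}]_1$ lifts to $H_n(\Lm^\tau,\Lm^0)$. The map $H_*(\Lm^\tau,\Lm^0)\to H_*(\Lm^{2\tau},\Lm^0)$ is zero, because it factors through a sublevel set of $F_a$ below the level $\pi$. Therefore $H_{n+1}(\Lm^{2\tau},\Lm^\tau)\ne0$.

By (\ref{supp}), some closed geodesic $c'$ with length in $(\tau,2\tau]$ has mean index in $[1,2n]$. So $\frac12\le\sg(c')\tau\le2n$. A given frequency satisfies this for at most one value of $w$. We have thus found $n+2$ different frequencies, which is impossible.

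\smallskip
{\bf Step 3.} {\it The hypothesis of Proposition 4.5 holds.}

Let $y^k$, with $y$ prime, carry the generator of degree $Md+n$. It is good, it has frequency $\sg_*$ by (\ref{res}), and $i(y^k)\ge Md+n-1$. So its mean index is at least $Md$, and its length is at least $m_0\alpha>A-\delta$. By Step 1 and (\ref{tau}), we can write $k=K_y+l$ with $0\le lL(y)\le\tau_*$.

If $l\ge1$, then by (R2) the iterate $y^l$ is good and $i(y^l)\ge n-1$. This is excluded by Step 2. So $k=K_y$, and (R2) forces $i(y^{K_y})=D_{\sg_*}+n-1$.

\smallskip
Proposition 4.5 now gives both assertions of Theorem 1.3. \hb

\end{document}
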